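\documentclass[preprint,12pt,sort&compress,numbers]{elsarticle}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\L{\mathscr{L}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Nonlinear operators preserving Stieltjes moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the operators $a_n\mapsto F(a_n,\ldots,a_{n+k})$ that preserve moment sequences. For Hausdorff moment sequences no regularity is assumed: the preservers are exactly the entire functions whose kernels, certain explicit symmetric polynomials, are nonnegative. For Stieltjes moment sequences the same holds whenever $F$ is real analytic or grows polynomially along rays, and some such hypothesis is necessary. This contains both the Wang--Zhu theorem on infinite log-convexity and the Schoenberg-type theorem for entrywise maps. We also solve the $q$-analogue: a nonconstant polynomial operator preserves $q$-Stieltjes moment sequences if and only if it is linear and its coefficients form a P\'olya frequency sequence. Finally, $q$-Stieltjes moment sequences, which are known to be $3$-$q$-log-convex, need not be $4$-$q$-log-convex.
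\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\alpha=(a_n)_{n\ge0}$ be a real sequence, with Hankel matrix $H(\alpha)=[a_{i+j}]_{i,j\ge0}$ and lower triangular Toeplitz matrix $T(\alpha)=[a_{i-j}]_{i,j\ge0}$. A matrix with no negative minor is {\it totally positive} ({\it TP}). The sequence is a {\it P\'olya frequency} ({\it PF}) sequence when $T(\alpha)$ is TP, and a {\it Stieltjes moment} ({\it SM}) sequence when $H(\alpha)$ is TP. Both classes have classical descriptions \cite{Kar68,ST43}. The PF sequences are those with
\begin{equation}\label{pf}
\sum_{n\ge0}a_nz^n=Cz^me^{cz}\prod_{j\ge1}\frac{1+r_jz}{1-s_jz},
\end{equation}
where $m$ is a nonnegative integer, $C,c,r_j,s_j\ge0$ and $\sum(r_j+s_j)<\infty$. The SM sequences are those with $a_n=\int x^nd\mu(x)$ for a measure $\mu$ on $[0,\infty)$. Our measures have finite moments and, unless called signed, are nonnegative. If $\mu$ is carried by $[0,1]$, then $\alpha$ is a {\it Hausdorff moment sequence}. A moment sequence is {\it strict} if $\mu$ has infinite support.

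Br\"and\'en \cite{Bra11} proved that the log-concavity operator $a_n\mapsto a_n^2-a_{n-1}a_{n+1}$ preserves finite PF sequences. He went on to characterize all operators $a_n\mapsto\sum_jc_ja_{n-j}a_{n+j}$ with this property. The log-convexity operator is $\L:a_n\mapsto a_na_{n+2}-a_{n+1}^2$. Following Chen and Xia \cite{CX11}, $\alpha$ is {\it infinitely log-convex} if every iterate $\L^i(\alpha)$ is nonnegative. Wang and Zhu \cite{WZ16} found the counterpart of Br\"and\'en's first result.

\begin{thm}[\cite{WZ16}]\label{wz}
If $\alpha$ is SM, then so is $\L(\alpha)$. In particular, $\alpha$ is infinitely log-convex.
\end{thm}

Zhu \cite{Zhu19} later gave two families of nonlinear operators extending this theorem. Our aim is a characterization. A function $F(u_0,\ldots,u_k)$ defines a {\it local operator}
$$F[\alpha]=\big(F(a_n,a_{n+1},\ldots,a_{n+k})\big)_{n\ge0},$$
and we ask which local operators preserve moment sequences.

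For $k=0$ the answer is due to Belton, Guillot, Khare and Putinar \cite{BGKP22}, who strengthened theorems of Schoenberg \cite{Sch42} and Rudin \cite{Rud59}: on $(0,\infty)$, the function $F$ must be a power series with nonnegative coefficients. They also treated functions of several independently chosen moment sequences. Overlapping terms of a single sequence behave differently, since $\L$ already has a negative coefficient.

The same question arises for sequences of polynomials in $q$. A polynomial is {\it $q$-nonnegative} if it has no negative coefficient, and a matrix is {\it $q$-TP} if its minors are $q$-nonnegative. A sequence is {\it $q$-SM} if its Hankel matrix is $q$-TP. It is {\it $m$-$q$-log-convex} if its images under $\L,\ldots,\L^m$ are $q$-nonnegative. Many combinatorial sequences are $q$-SM \cite{PSZ23,WZ16,Zhu26}. Zhu \cite{Zhu18} proved that all $q$-SM sequences are $3$-$q$-log-convex, which left open whether Theorem \ref{wz} has a $q$-analogue.

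In \S 2 we determine all local operators preserving Hausdorff moment sequences, with no regularity assumption on $F$. In \S 3 we deduce the classification for SM sequences (Theorem \ref{main}). In both cases $F$ is entire, and the criterion is the nonnegativity of explicit symmetric polynomials; for $\L$ it reads $(x-y)^2\ge0$. In \S 4 we show that Zhu's result is best possible. We then prove that the nonconstant polynomial operators preserving $q$-SM sequences are exactly the convolutions with finite PF sequences (Theorem \ref{qmain}). In \S 5 we answer part of a question of Wang and Zhu on the generalized Ap\'ery polynomials and list what remains open.

\section{Hausdorff moment sequences}

In this section we show that a local operator preserving Hausdorff moment sequences comes from an entire function. Fix $k\ge0$ and put
$$\gamma(x)=(1,x,\ldots,x^k),\qquad M(\mu)=\int\gamma\,d\mu.$$
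The $n$th {\it window} $(a_n,\ldots,a_{n+k})$ of the moment sequence of $\mu$ is $M(x^n\mu)$. For an interval $U\subseteq[0,\infty)$ of positive length, let $\Omega_kU$ be the interior of the convex cone generated by $\gamma(U)$. We need two standard facts.

\begin{lem}\label{cone}
\begin{itemize}
\item[\rm(i)] If $\mu$ is carried by $U$ and has at least $k+1$ points of support, then $M(\mu)\in\Omega_kU$.
\item[\rm(ii)] Let $u\in\Omega_kU$ and let $\sigma$ be any measure. Then $u=M(\eps\sigma+\mu')$ for some $\eps>0$ and some finitely supported measure $\mu'$ in the interior of $U$.
\end{itemize}
\end{lem}
\begin{proof}
If (i) fails, a separating hyperplane gives a nonzero polynomial $p$ of degree at most $k$ with $p\ge0$ on $U$ and $\int p\,d\mu\le0$. This is impossible. For (ii), the point $u-\eps M(\sigma)$ lies in $\Omega_kU$ for small $\eps$. Removing the endpoints of $U$ does not change the closure of the cone, and hence does not change its interior.
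\end{proof}

So $\Omega_k[0,1]$ and $\Omega=\Omega_k[0,\infty)$ are the sets of windows of strict Hausdorff and strict Stieltjes moment sequences respectively. A function $F:\Omega_k[0,1]\to\R$ is a {\it Hausdorff preserver} if $F[\alpha]$ is a Hausdorff moment sequence for each strict Hausdorff moment sequence $\alpha$. {\it Stieltjes preservers} $F:\Omega\to\R$ are defined in the same way.

Let $G=\sum_{d\ge0}G_d$ be an entire function of $u_0,\ldots,u_k$ with real coefficients, where $G_d$ is homogeneous of degree $d$. Its $d$th {\it kernel} $K_d(x_1,\ldots,x_d)$ is the symmetric polynomial obtained from $G_d$ by the linear substitution
$$u_{i_1}\cdots u_{i_d}\longmapsto\sum_{\pi\in S_d}x_{\pi(1)}^{i_1}\cdots x_{\pi(d)}^{i_d}.$$
Thus $K_0=G(0)$, and $K_d=0$ only if $G_d=0$. Writing products of moments as multiple integrals, as in Heine's formula for Hankel determinants, gives
\begin{equation}\label{heine}
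G(M(x^n\mu))=\sum_{d\ge0}\frac1{d!}\int(x_1\cdots x_d)^nK_d\,d\mu^{\otimes d}.
\end{equation}
For $\mu=\sum_{i=1}^Nw_i\delta_{x_i}$ this becomes, in multi-index notation,
\begin{equation}\label{atoms}
G\Big(\sum_iw_ix_i^n\gamma(x_i)\Big)=\sum_\beta c_\beta(x)\,w^\beta\,(x^\beta)^n.
\end{equation}
Here $\beta!\,c_\beta(x)$ is the value of $K_{|\beta|}$ at the list containing each $x_i$ exactly $\beta_i$ times.

\begin{lem}\label{suff}
If all kernels of $G$ are nonnegative for arguments in $[0,1]$ (in $[0,\infty)$, resp.), then $G$ maps every Hausdorff (Stieltjes, resp.) moment sequence to another one.
\end{lem}
\begin{proof}
Push the measure $K_d\,\mu^{\otimes d}/d!$ forward by the map $x_1\cdots x_d$, sum over $d$, and use \eqref{heine}.
\end{proof}

For the converse we first prove continuity.

\begin{lem}\label{cont}
Every Hausdorff preserver $F$ is continuous.
\end{lem}
\begin{proof}
Let $u^{(j)}\to u$ in $\Omega_k[0,1]$. By Lemma \ref{cone}, $u$ is represented by a measure with infinite compact support in $(0,1)$. Dividing it by $x^{k+1}$, we get a strict Hausdorff moment sequence $\alpha$ with $(a_{k+1},\ldots,a_{2k+1})=u$.

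For each $m\ge2k+1$, the vector $(a_0,\ldots,a_m)$ lies in the open set $\Omega_m[0,1]$. For large $j$ it stays there when the block $u$ is replaced by $u^{(j)}$. Hence there are $m_j\to\infty$ and strict Hausdorff moment sequences $\alpha_j$ that agree with $\alpha$ up to index $m_j$, except that the block is $u^{(j)}$.

Let $\nu_j$ and $\nu$ be the measures of $F[\alpha_j]$ and $F[\alpha]$. They all have mass $F(a_0,\ldots,a_k)$. For each $n\ge2k+2$ their $n$th moments agree once $j$ is large. So every weak limit point $\nu'$ of $(\nu_j)$ satisfies $t^{2k+2}\nu'=t^{2k+2}\nu$, and thus equals $\nu$ on $(0,1]$. Taking $(k+1)$st moments gives $F(u^{(j)})\to F(u)$.
\end{proof}

Positive numbers $x_1,\ldots,x_N$ are called {\it independent} if the monomials $x^\beta$ are pairwise distinct. The next lemma is the main step. Mollifiers are a familiar tool for $k=0$ \cite{BGKP22,Horn69}. Here we smooth by adding a random polynomial density. Its windows decay only polynomially, so they can absorb the exponentially small windows of an atomic measure.

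\begin{lem}\label{expand}
Let $F$ be a Hausdorff preserver and let $x_1,\ldots,x_N\in(0,1)$ be independent, with $N\ge k+1$. Then there are numbers $C_\beta\ge0$ such that
$$F\Big(\sum_iw_i\gamma(x_i)\Big)=\sum_\beta C_\beta w^\beta\qquad\text{for all }w\in(0,\infty)^N.$$
\end{lem}
\begin{proof}
Put $z_n(w)=\sum_iw_ix_i^n\gamma(x_i)$, which lies in $\Omega_k[0,1]$. Identify polynomials of degree at most $k$ with vectors in $\R^{k+1}$, and let $P$ be the open cone of those positive on $[0,1]$. The $n$th window of the measure $p(x)\,dx$ on $[0,1]$ is $H_np$, where $H_n=[1/(n+i+j+1)]_{0\le i,j\le k}$. Take a smooth probability density $\varphi$ with compact support in $P$, and set
$$b_n(w)=\int F\big(H_np+z_n(w)\big)\varphi(p)\,dp.$$
This is an average of Hausdorff moment sequences. It is therefore the moment sequence of a measure $\nu_w^\varphi$ on $[0,1]$.

Fix $\rho$ with $\max_ix_i<\rho<1$. The entries of $H_n^{-1}$ are rational functions of $n$. Hence $v_n(w)=H_n^{-1}z_n(w)$, which is linear in $w$, is $O(\rho^n)$ for fixed $w$. Let $Q\subset P$ be a compact neighbourhood of the support of $\varphi$. For large $n$ a change of variables gives
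$$b_n(w)=\int_QF(H_np)\,\varphi\big(p-v_n(w)\big)\,dp.$$
Hausdorff moment sequences are nonnegative and nonincreasing, so $0\le F(H_np)\le F(H_0p)$. The last function is bounded on $Q$ by Lemma \ref{cont}. Taylor's formula for $\varphi$ now shows that, for each $D\ge1$ and fixed $w$,
\begin{equation}\label{taylor}
b_n(w)=R_{n,D}(w)+O(\rho^{Dn})\qquad(n\to\infty),
\end{equation}
where $R_{n,D}$ is a polynomial of degree less than $D$.

Consider any finite relation $\sum_sr_sR(w^{(s)})=0$, with $w^{(s)}\in(0,\infty)^N$, that holds for all polynomials $R$ of degree less than $D$. By \eqref{taylor}, the signed measure $\sum_sr_s\nu^\varphi_{w^{(s)}}$ has moments $O(\rho^{Dn})$. Its Cauchy transform thus extends analytically to $|z|>\rho^D$. By the Stieltjes inversion formula, the signed measure vanishes on $(\rho^D,1]$.

Now rescale $\varphi$ so that its support shrinks to $0$. By Lemma \ref{cont}, $b_n(w)\to F(z_n(w))$ for each $n$. So $\nu_w^\varphi$ converges weakly to a measure $\nu_w$ with moments $F(z_n(w))$, and $\sum_sr_s\nu_{w^{(s)}}$ still vanishes on $(\rho^D,1]$. Applying this to Lagrange's interpolation formula, we obtain
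$$\nu_w|_{(\rho^D,1]}=\sum_{|\beta|<D}w^\beta\eta_\beta$$
with signed measures $\eta_\beta$ that do not depend on $w$.

Write $wx=(w_1x_1,\ldots,w_Nx_N)$. Since $z_n(wx)=z_{n+1}(w)$, we have $\nu_{wx}=t\,\nu_w$. Comparing coefficients gives $(t-x^\beta)\eta_\beta=0$, so $\eta_\beta$ is a multiple of $\delta_{x^\beta}$. Also $\nu_w=t\,\nu_{w/x}$ has no atom at $0$. The points $x^\beta$ are distinct, so letting $D\to\infty$ yields $\nu_w=\sum_\beta C_\beta w^\beta\delta_{x^\beta}$ with $C_\beta\ge0$. The lemma follows on taking total masses.
\end{proof}

\begin{thm}\label{haus}
A function $F:\Omega_k[0,1]\to\R$ is a Hausdorff preserver if and only if it is the restriction of an entire function whose kernels satisfy $K_d\ge0$ on $[0,1]^d$ for all $d\ge0$.
\end{thm}
\begin{proof}
Lemma \ref{suff} gives sufficiency. Conversely, fix independent $x_1,\ldots,x_{k+1}$ in $(0,1)$. The vectors $\gamma(x_i)$ form a basis of $\R^{k+1}$. By Lemma \ref{expand}, $F$ agrees with an entire function $G$ on the open cone that they generate.

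By Lemma \ref{cone}, any $u\in\Omega_k[0,1]$ can be written as $\sum_{i=1}^Nw_i\gamma(x_i)$ with all $w_i>0$, using further points $x_i\in(0,1)$. Move the further points slightly and adjust $w_1,\ldots,w_{k+1}$, so that $x_1,\ldots,x_N$ are independent. By Lemma \ref{expand}, both $F(\sum w_i\gamma(x_i))$ and $G(\sum w_i\gamma(x_i))$ are given on $(0,\infty)^N$ by entire functions of $w$. They agree when the further weights are small compared with the first $k+1$. Hence they agree everywhere, and $F(u)=G(u)$.

Comparing Lemma \ref{expand} with \eqref{atoms} gives $c_\beta(x)=C_\beta\ge0$. Independent tuples are dense, so $K_d\ge0$ on $[0,1]^d$.
\end{proof}

\section{Stieltjes moment sequences}

In this section we pass from $[0,1]$ to $[0,\infty)$. Let $\sigma$ be Lebesgue measure on $[2,3]$, and put $F^*(u_0,\ldots,u_k)=F(u_k,\ldots,u_0)$. The reverse of $\gamma(x)$ is $x^k\gamma(1/x)$. So reversal maps $\Omega$ to itself and exchanges $\Omega_k[0,1]$ with $\Omega_k[1,\infty)$.

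\begin{lem}\label{reduce}
Let $F$ be a Stieltjes preserver. Then $F^*$ is a Stieltjes preserver, and the restriction of $F$ to $\Omega_k[0,1]$ is a Hausdorff preserver.
\end{lem}
\begin{proof}
Let $\alpha$ be a strict SM sequence and let $m\ge k$. Represent $a_0,\ldots,a_m$ by a measure $\mu$ with infinite compact support in $(0,\infty)$. Then $a'_n=\int x^{m-n}d\mu$ defines a strict SM sequence $\alpha'$, and $F^*[\alpha]_n=F[\alpha']_{m-k-n}$ for $0\le n\le m-k$. Reversing both rows and columns leaves a minor unchanged. Since $m$ is arbitrary, $H(F^*[\alpha])$ is TP.

Next let $\alpha$ be a strict Hausdorff moment sequence and $F[\alpha]=(b_n)_{n\ge0}$. Represent $a_0,\ldots,a_{k+1}$ by a measure $\mu$ with infinite compact support in $(0,1)$. We seek polynomials $p$ and $\tilde p$, of degrees at most $k+1$ and $k$, such that
$$\mu_m=p\,\mu+x^{-m}\tilde p\,\sigma$$
has initial moments $a_0,\ldots,a_{k+1}$ and $m$th window $M(\sigma)$. This is a square linear system. As $m\to\infty$, its matrix tends to a direct sum of two positive definite Hankel matrices, and its solution tends to $p=\tilde p=1$. So $\mu_m$ is a nonnegative measure with infinite support for large $m$.

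Apply $F$ to the moments of $\mu_m$. H\"older's inequality gives
$$b_1\le b_0^{1-1/m}F(M(\sigma))^{1/m},$$
and hence $b_1\le b_0$. The same holds for each shift of $\alpha$. Thus the SM sequence $(b_n)$ is bounded, and its measure is carried by $[0,1]$.
\end{proof}

Call $F$ {\it tempered} if, for each $u\in\Omega$, the function $F(tu)$ grows at most polynomially as $t\to\infty$. Rational functions are tempered, and so are homogeneous functions of any real degree. No continuity is required.

\begin{thm}\label{main}
Every entire function $G$ whose kernels satisfy
\begin{equation}\label{pos}
K_d\ge0\quad\text{on }[0,\infty)^d,\qquad d=0,1,2,\ldots,
\end{equation}
maps SM sequences to SM sequences. Conversely, every Stieltjes preserver $F$ agrees on $\Omega_k[0,1]$ with a unique such $G$. Moreover:
\begin{itemize}
\item[\rm(i)] if $F$ is real analytic on $\Omega$, then $F=G$ on $\Omega$;
\item[\rm(ii)] if $F$ is tempered, then $F=G$ on $\Omega$ and $G$ is a polynomial.
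\end{itemize}
\end{thm}
\begin{proof}
The first assertion is Lemma \ref{suff}. By Lemma \ref{reduce} and Theorem \ref{haus}, a Stieltjes preserver $F$ agrees on $\Omega_k[0,1]$ with a unique entire function $G$.

To prove \eqref{pos}, take independent $x_1,\ldots,x_N>0$, at least $k+1$ of them in $(0,1)$, and a multi-index $\beta$ with $|\beta|=d$. Put
$$h(t)=\prod_{|\beta'|\le d,\ \beta'\ne\beta}(t-x^{\beta'})^2=\sum_{n=0}^mh_nt^n.$$
Choose weights $w_i>0$, with those of the points $x_i>1$ so small that the vectors $z_n=\sum w_ix_i^n\gamma(x_i)$, $0\le n\le m$, lie in $\Omega_k[0,1]$. Apply $F$ to the moments of $\eps\sum w_i\delta_{x_i}+\eta\sigma$ and let $\eta\downarrow0$. Since $h\ge0$, formula \eqref{atoms} gives
$$0\le\sum_{n=0}^mh_nG(\eps z_n)=\eps^dc_\beta(x)w^\beta h(x^\beta)+O(\eps^{d+1})\qquad(\eps\downarrow0).$$
Hence $c_\beta(x)\ge0$, and \eqref{pos} follows by density.

Part (i) holds because $\Omega$ is connected.

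For (ii), apply what we have proved to $F^*$. Reversal turns a kernel $K_d$ into $(x_1\cdots x_d)^kK_d(1/x_1,\ldots,1/x_d)$. So $F$ agrees on $\Omega_k[1,\infty)$ with an entire function $\tilde G$ whose kernels satisfy \eqref{pos}. Then
$$F(tM(\sigma))=\sum_{d\ge0}t^d\,\tilde G_d(M(\sigma)).$$
By \eqref{heine}, the $d$th coefficient is positive unless $\tilde G_d=0$. As $F$ is tempered, $\tilde G$ is a polynomial.

Let $u\in\Omega$. By Lemma \ref{cone}, $u=M(x\mu)$ for a measure $\mu$ with compact support in $(0,\infty)$ such that $\mu\ge\eps\sigma$ for some $\eps>0$. Let $\alpha$ be its moment sequence. The window $M(x^n\mu)$ is the sum of $\eps2^nM(\sigma)$, a vector in the closure of $\Omega_k[1,\infty)$, and a bounded vector coming from $(0,1)$. So it lies in $\Omega_k[1,\infty)$ for all large $n$.

The SM sequences $F[\alpha]$ and $\tilde G[\alpha]$ therefore have the same tail, which grows at most exponentially. Their measures have compact support and agree on $(0,\infty)$. Comparing first moments gives $F(u)=\tilde G(u)$. Hence $F=\tilde G=G$ on $\Omega$.
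\end{proof}

Under \eqref{pos}, all iterates of $G$ are nonnegative on every SM sequence. For many forms the first inequality alone implies all the others.

\begin{coro}
Let $F$ be a homogeneous polynomial of degree $d$ such that $F(M(\mu))\ge0$ for every measure $\mu$ on $[0,\infty)$, with equality whenever $\mu$ has fewer than $d$ points of support. Then $F$ preserves the SM property.
\end{coro}
\begin{proof}
The form $F(\sum_{i=1}^dw_i\gamma(x_i))$ is divisible by each $w_i$. By \eqref{atoms}, it equals $w_1\cdots w_dK_d(x_1,\ldots,x_d)$. Thus \eqref{pos} holds.
\end{proof}

\begin{exm}
\begin{itemize}
\item[\rm(i)] The kernel of $u_0u_2-u_1^2$ is $(x-y)^2$. This gives Theorem \ref{wz}.
\item[\rm(ii)] For $k=0$ we have $\Omega=\Omega_0[0,1]$ and $K_d=G^{(d)}(0)$. This gives the result of \cite{BGKP22} quoted in \S 1.
\item[\rm(iii)] A symmetric quadratic form $\sum c_{ij}u_iu_j$ is a preserver if and only if $\sum c_{ij}x^iy^j\ge0$ for $x,y\ge0$. This is the counterpart of Br\"and\'en's characterization.
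\item[\rm(iv)] The operator $a_n\mapsto a_n^2a_{n+3}-2a_na_{n+1}a_{n+2}+a_{n+1}^3$ is a preserver. Its kernel is $2\sum_{\rm cyc}x(x-y)(x-z)$, which is nonnegative by Schur's inequality.
\item[\rm(v)] A rational preserver is a polynomial. A preserver that is homogeneous of degree one is linear.
\end{itemize}
\end{exm}

\begin{rem}
Without a hypothesis such as (i) or (ii) of Theorem \ref{main}, $F$ can be nonmeasurable. Let $k=2$ and
$$Z=\{u\in\Omega:1<u_1<2,\ u_0>6,\ u_2>6\}.$$
Put $F=e^{u_1}$ outside $Z$, and give $F$ arbitrary values in $[1,e^2]$ on $Z$. Let $\alpha$ be a strict SM sequence. If none of its windows lies in $Z$, then $F[\alpha]$ is SM by Lemma \ref{suff}. Otherwise, by log-convexity, the terms of $\alpha$ at least triple at each step away from the centre of that window. Then all second differences of $\log F[\alpha]$ are at least $6$. A positive sequence with $b_nb_{n+2}\ge4b_{n+1}^2$ has a TP Hankel matrix \cite{KV06}. So $F$ is a Stieltjes preserver.
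\end{rem}

\section{Stieltjes moment sequences of polynomials}

In this section we show that no nonlinear polynomial preserver survives the passage to $q$-SM sequences, and we determine the linear ones that do.

\begin{lem}\label{powers}
If $t_1,\ldots,t_N\ge0$, then $a_n(q)=\sum_i(q+t_i)^n$ is a $q$-SM sequence.
\end{lem}
\begin{proof}
We have $H(\alpha(q))=B\,H(\alpha(0))B^T$, where the Pascal matrix $B=[\binom ijq^{i-j}]$ is $q$-TP. Apply the Cauchy--Binet formula.
\end{proof}

We first show that Zhu's $3$-$q$-log-convexity theorem cannot be improved. McNamara and Sagan \cite{MS10} observed a similar failure at the fourth step for the log-concavity of symmetric functions.

\begin{thm}\label{four}
The $q$-SM sequence
$$a_n(q)=q^n+(q+1)^n+(q+2)^n+(q+5)^n$$
is not $4$-$q$-log-convex. In fact, $\L^4(\alpha(q))_n$ has a negative coefficient for all large $n$.
\end{thm}
\begin{proof}
Fix $q>0$. By \eqref{heine}, $\L$ replaces a finite set of atoms by the set of products of two distinct atoms. The largest atom $\lambda(q)$ after four steps equals $\lim_n\L^4(\alpha(q))_n^{1/n}$.

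At $q=1$ the atoms are $6,3,2,1$. After one step they are $18,12,6,3,2$. After two steps the three largest are $216,108,72$. So $\lambda(1)=216^2\cdot108\cdot72$.

For $q\ne1$ near $1$, the first step gives two distinct atoms near $6$, namely $q(q+5)$ and $(q+1)(q+2)$. After two steps the three largest atoms are near $216,108,108$. So $\lambda(q)$ is near $216^2\cdot108^2$.

Hence $\lambda(q_1)>\lambda(1)$ for some $0<q_1<1$. For large $n$ the polynomial $\L^4(\alpha(q))_n$ is larger at $q_1$ than at $1$, so it has a negative coefficient.
\end{proof}

To treat linear operators we need $q$-SM sequences in which one coefficient singles out a prescribed minor. Let $\Delta_{I,J}$ denote the Hankel minor with row set $I$ and column set $J$.

\begin{lem}\label{single}
Let $S$ be a set of $N\ge1$ nonnegative integers, let $R=\{0,\ldots,N-1\}$, and let $m\ge N-1+\max S$. There are a $q$-SM sequence and an integer $E$ such that, for all $N$-sets $J$ with $N-1+\max J\le m$, the coefficient $[q^E]\Delta_{R,J}$ is positive if $J=S$ and is zero otherwise.
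\end{lem}
\begin{proof}
For $N=1$ take $a_n=q^n$. Let $N\ge2$. We first construct $a_0,\ldots,a_m$, and until Step 3 we consider only minors with $\max I+\max J\le m$.

For a $j$-set $I$ put $V_I=\det[x_s^i]_{1\le s\le j,\,i\in I}$. The product $V_IV_J$ is positive when $x_1,\ldots,x_j$ are positive and distinct, and it vanishes when two of them coincide. For the moments of a signed measure $\mu$, Andr\'eief's identity reads
\begin{equation}\label{andr}
\Delta_{I,J}=\frac1{j!}\int V_IV_J\,d\mu^{\otimes j}.
\end{equation}

{\it Step 1: prescribing one coefficient.} For $N$-sets $I$, the quotients $V_I/V_R$ are the Schur polynomials. The Littlewood--Richardson rule gives
$$V_IV_J=\sum_{S'}c_{IJ}^{S'}V_RV_{S'},\qquad c_{IJ}^{S'}\ge0.$$
The finitely many polynomials $V_RV_{S'}$ that occur are linearly independent. So there are finitely many points $y_i=(y_{i1},\ldots,y_{iN})$, each with distinct positive coordinates, and real numbers $r_i$ such that
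$$\sum_ir_iV_I(y_i)V_J(y_i)=c_{IJ}^S$$
for all minors of order $N$. Note that $c_{RJ}^S$ is $1$ if $J=S$ and $0$ otherwise.

Choose integers $e,h$ and $e_{is}$ ($1\le s\le N$), with $0<e_{is}<h$, that have the following property. The only ways of choosing $N$ entries with sum $e$ from the list $0,h,(e_{is})_{i,s}$, repetitions allowed, are $e=e_{i1}+\cdots+e_{iN}$. To find them, take a generic rational point $(f_-,f_+,(f_{is}))$ of the subspace defined by $\sum_sf_{is}=0$ for all $i$, with $f_-<f_{is}<f_+$. A sum of $N$ coordinates vanishes there only if it is one of the defining sums. Clear denominators and subtract $f_-$ from each coordinate.

Let $\mu_i=\sum_{s<N}\delta_{y_{is}}$, and let $a_n(q)$ be the moments of
$$(1+q^h)\sigma+\sum_{i,s}q^{e_{is}}\mu_i+\eta\sum_ir_iq^{e_{iN}}\delta_{y_{iN}}.$$
For small $\eta>0$ we claim that:
\begin{itemize}
\item[\rm(a)] each minor of order $j<N$ is $q$-nonnegative;
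\item[\rm(b)] each minor, of any order $j$, has degree $jh$ and is positive on $[0,\infty)$;
\item[\rm(c)] each minor of order $N$ satisfies $[q^e]\Delta_{I,J}=\eta\,(N-1)!\,c_{IJ}^S$.
\end{itemize}
Indeed, $\sigma$ and each $\mu_i$ have at least $N-1$ points of support. So for $\eta=0$ and $j<N$, every sum of $j$ entries of the list has a positive coefficient in \eqref{andr}. No other exponent occurs for any $\eta$, which proves (a). For $\eta=0$, any minor of order $j$ is $q$-nonnegative with positive coefficients of $q^0$ and $q^{jh}$. This gives (b) for small $\eta$. Finally,
$$[q^e]\Delta_{I,J}=\sum_i\int V_IV_J\,d\big(\mu_i^{\otimes(N-1)}\otimes(\mu_i+\eta r_i\delta_{y_{iN}})\big).$$
Since $\mu_i$ has only $N-1$ atoms, this reduces to (c).

{\it Step 2: repairing the other coefficients.} By (b) and P\'olya's theorem on positive forms \cite[Theorem 56]{HLP52}, there is $L\ge Nh$ such that, for each minor $\Delta$, all coefficients of $(1+q)^L\Delta$ up to its degree are positive. Put
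$$b=L+Nh-e+1,\qquad E=Nb+e,\qquad g=(1+q)^L(1+q^{E+1})+\eps q^b,$$
and replace each $a_n$ by $ga_n$. A minor $\Delta$ of order $j$ becomes
$$g^j\Delta=\sum_{l=1}^j\binom jl\eps^{j-l}q^{(j-l)b}(1+q^{E+1})^l(1+q)^{lL}\Delta\;+\;\eps^jq^{jb}\Delta.$$
Each term of the sum over $l$ is $q$-nonnegative. Call an exponent {\it covered} if it occurs in one of them. The remaining term $\eps^jq^{jb}\Delta$ has higher order in $\eps$, and its exponents lie in $[jb,jb+jh]$. So for small $\eps>0$, a negative coefficient can occur only at an uncovered exponent in this interval.

If $j<N$, the remaining term is $q$-nonnegative by (a).

If $j>N$, the term $l=N+1$ covers the interval of length $(N+1)L+jh$ starting at
$$(j-N-1)b+E+1=jb-(L+Nh-2e).$$
As $0<e<Nh\le L$, this interval contains $[jb,jb+jh]$.

Let $j=N$. The contributions that use a factor $q^{E+1}$ have exponents above $E$. The others have degree
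$$(N-l)b+lL+Nh=E-1-(l-1)(Nh-e+1)<E.$$
So $E$ is not covered. The term $l=1$ covers $[Nb,E-1]$, and the term $l=N$ covers $[E+1,Nb+Nh]$. By (c),
$$[q^E]\,g^N\Delta_{I,J}=\eps^N\eta\,(N-1)!\,c_{IJ}^S\ge0.$$
Thus all minors are now $q$-nonnegative with positive constant terms, and the coefficients of $q^E$ are as required.

{\it Step 3: extending the sequence.} Each of the finitely many minors with $\max I+\max J=m+1$ has the form $a_{m+1}\Delta'+\Delta''$. Here $\Delta'$ is $1$ or an earlier minor, and $\Delta''$ depends only on $a_0,\ldots,a_m$. Take $a_{m+1}=C(1+q+\cdots+q^D)$, where $D$ bounds the degrees of all $\Delta''$ and $C$ is large. The new minors are then $q$-nonnegative with positive constant terms. Repeating this gives an infinite $q$-SM sequence.
\end{proof}

We can now classify the polynomial preservers of $q$-SM sequences. They turn out to be the same as the preservers of all PF sequences, finite or infinite. When $F$ is applied to a PF sequence, we first prefix $k$ zeros, in keeping with the convention $a_n=0$ for $n<0$.

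\begin{thm}\label{qmain}
For a nonconstant polynomial $F\in\R[u_0,\ldots,u_k]$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $F$ maps $q$-SM sequences to $q$-SM sequences.
\item[\rm(ii)] $F$ maps PF sequences to PF sequences.
\item[\rm(iii)] $F=f_0u_0+\cdots+f_ku_k$, where $f=(f_0,\ldots,f_k)$ is a PF sequence.
\end{itemize}
\end{thm}
\begin{proof}
If $F=\sum f_ju_j$, then
\begin{equation}\label{ht}
H(F[\alpha])=H(\alpha)\,T(f).
\end{equation}
With the prefixed zeros, $F$ multiplies generating functions by $\sum f_jz^{k-j}$. So (iii) implies (i) by the Cauchy--Binet formula, and it implies (ii) by \eqref{pf}.

Suppose that $d=\deg F\ge2$. We show that (i) and (ii) both fail. Use \eqref{atoms} with $2d$ atoms, and let $\mathcal B$ be the finite set of $\beta$ for which the polynomial $c_\beta$ is nonzero. Since $K_d\ne0$, this set contains the exponents $\beta^+$ of $x_1\cdots x_d$ and $\beta^-$ of $x_{d+1}\cdots x_{2d}$. Choose a generic point $\xi\in(1,\infty)^{2d}$ on the hypersurface
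$$x_1\cdots x_d=x_{d+1}\cdots x_{2d}.$$
Any $2d-1$ coordinates are free parameters on it, while each $c_\beta$ involves at most $d$ coordinates. So $c_\beta(\xi)\ne0$ for all $\beta\in\mathcal B$. Two monomials agree identically on the hypersurface only if their exponents differ by a multiple of $\beta^+-\beta^-$. Hence $\xi^{\beta^+}=\xi^{\beta^-}$ is the only coincidence among the $\xi^\beta$ with $|\beta|\le d$. In particular, the $\xi_i$ are distinct.

For (i), take $x_i=q+\xi_i-1$ and $a_n=\sum_ix_i^n$. This sequence is $q$-SM by Lemma \ref{powers}. By \eqref{atoms}, the leading principal minor of order $|\mathcal B|$ of $H(F[\alpha])$ is
$$\prod_{\beta\in\mathcal B}c_\beta(x)\prod_{\{\beta,\beta'\}\subseteq\mathcal B,\ \beta\ne\beta'}(x^\beta-x^{\beta'})^2.$$
It is a nonzero polynomial in $q$, by unique factorization. It vanishes at $q=1$, so it is not $q$-nonnegative.

For (ii), take $x$ near $\xi$ but off the hypersurface, and consider the PF sequence with generating function $\prod_i(1-x_iz)^{-1}$. Here $a_n=\sum w_ix_i^n$, where the $w_i$ are nonzero and continuous near $\xi$. The image has generating function
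$$\text{polynomial}+z^k\sum_{\beta\in\mathcal B}\frac{c_\beta(x)w^\beta}{1-x^\beta z}.$$
If the image is PF, this function has no positive zero, by \eqref{pf}. So the numbers $c_\beta(x)w^\beta$, listed by decreasing $x^\beta$, have signs $+,-,+,\ldots$. When $x$ crosses the hypersurface, two neighbours in this list change places while all the numbers keep their signs. The pattern cannot hold on both sides.

It remains to treat $F=c+\sum f_ju_j$ with $f\ne0$. Assume (i). For $a_n=q^n$, the leading principal minor of order $2$ of $H(F[\alpha])$ is $c(1-q)^2\sum f_jq^j$. Hence $c=0$. Let $S$ and $J$ be $N$-sets, and take the sequence of Lemma \ref{single} with $m$ large. By \eqref{ht} and the Cauchy--Binet formula, the coefficient of $q^E$ in the $(R,J)$-minor of $H(F[\alpha])$ is a positive multiple of the $(S,J)$-minor of $T(f)$. So $T(f)$ is TP, which is (iii).

Assume (ii). The image of $(0,0,1,0,0,\ldots)$ is
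$$(c,\ c,\ c+f_k,\ \ldots,\ c+f_0,\ c,\ c,\ \ldots).$$
A PF sequence is nonnegative and log-concave, with no internal zeros. If $c>0$, this forces the image to be constant, contrary to $f\ne0$. So $c=0$ and $(f_k,\ldots,f_0)$ is PF. Its reverse is PF too, which is (iii).
\end{proof}

\begin{rem}
Br\"and\'en and Chasse \cite{BC15} showed that the log-concavity operator does not preserve all infinite PF sequences. Theorem \ref{qmain} extends this to every polynomial operator of degree at least $2$.
\end{rem}

\section{Conjectures and open problems}

For positive integers $r$ and $s$, the generalized Ap\'ery polynomials are
$$A_n(r,s;q)=\sum_{j=0}^n\binom nj^r\binom{n+j}j^sq^j.$$
Edgar \cite{Edg20} proved that the Ap\'ery numbers $A_n(2,2;1)$ are SM, so every operator satisfying \eqref{pos} can be iterated on them. Wang and Zhu \cite{WZ16} asked when the polynomials are $q$-SM, when they are SM for every $q\ge0$, and when they are strongly $q$-log-convex, that is, have $q$-nonnegative Hankel minors of order $2$. The lowest coefficients answer most of this question.

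\begin{prop}
The sequence $(A_n(r,s;q))_{n\ge0}$ is $q$-SM if $r=s=1$. In all other cases it fails to be SM for some $q>0$. If $r+s\ge4$, it is not even $1$-$q$-log-convex.
\end{prop}
\begin{proof}
The first assertion is proved in \cite{WZ16}. Put $p=r+s$ and write $A_n=1+v_nq+w_nq^2+\cdots$. Then $v_n$ and $w_n$ are polynomials in $n$ with leading terms $n^p$ and $2^{-p}n^{2p}$.

Suppose that the sequence is SM for all $q>0$. Apply the preserver $u_0-2u_1+u_2$, divide by $q$ and let $q\to0$. The sequence $v_n-2v_{n+1}+v_{n+2}$ is then SM. An SM sequence of polynomial growth is bounded, so $p=2$.

Finally, the coefficient of $q^2$ in $A_{n-1}A_{n+1}-A_n^2$ is
$$p\left(\frac{4p-2}{2^p}-1\right)n^{2p-2}+O(n^{2p-3}).$$
For $p\ge4$ this is negative when $n$ is large.
\end{proof}

We have not settled the two remaining cases. The first contains a conjecture of Sun recorded in \cite{WZ16}.

\begin{conj}
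The sequences $(A_n(2,1;q))_{n\ge0}$ and $(A_n(1,2;q))_{n\ge0}$ are strongly $q$-log-convex.
\end{conj}

We also do not know whether the Bell, Eulerian and Narayana polynomials are $m$-$q$-log-convex for every $m$. By Theorem \ref{four}, a proof must use more than their $q$-SM property. Lastly, our classifications use minors of all orders. Which local operators preserve the nonnegativity of Hankel minors up to a fixed order?

\end{document}
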